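\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage[english]{babel}

\begin{document}

\title{Entanglement Swapping With Linear Loss Scaling Between Independent Sources on Phase-Unstabilized Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Entanglement swapping between independent photon-pair sources lets a quantum network grow by adding nodes that share no laser.
However, the usual scheme needs two photons to reach the hub, so its rate falls as $\eta^2$, where $\eta$ is the transmittance of one link.
Single-photon schemes reach a rate proportional to $\eta$, but have relied on phase locking or on quantum memories.
Here, we show theoretically that neither is needed.
Each continuous-wave source is seeded in one polarization, and the hub uses two bits read from the stimulated light to label every herald.
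We derive the swapped polarization state to all orders in multi-pair emission and prove a lower bound on its CHSH parameter under arbitrary phase noise.
The parameter stays above 2 at a rate linear in $\eta$, with fixed analyzer settings and no heralds discarded.
Additionally, we show that passive single-click schemes with Gaussian sources can violate the inequality exactly when the source cross-correlation exceeds $17+12\sqrt2$, and that without a bright reference the rate returns to $\eta^2$.
For a recent $17.6$-km experiment that detected $0.65$ swapped pairs/s, an idealized model of our protocol predicts about $60$ to $400$ pairs/s.
We report no measurements.
\end{abstract}

\maketitle

\section{Introduction}

Quantum repeaters and distributed quantum processors both depend on entanglement swapping~\cite{Kimble,Azuma}. A swapping link for a city network should be fast, and it should work between nodes that are built and operated separately.

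More specifically, continuous-wave sources with time-resolved detection can be swapped without synchronizing their pumps~\cite{Halder}. Craddock \textit{et al.} recently did so with two warm rubidium sources that shared no laser or optical reference~\cite{Craddock26}. With the CHSH parameter~\cite{CHSH} $S$ above 2, they detected $200$ pairs/s within one building and $0.65$ pairs/s over $17.6$ km of New York City fiber ($470$ and $1.5$ pairs/s after correcting for detector efficiency).

One obstacle to higher rates is loss. That experiment, like later ones with photon-pair sources~\cite{Wu,Cameron}, heralds on two photons at the hub. If each link has transmittance $\eta$, the rate is proportional to $\eta^2$. Heralding on one photon gives a rate proportional to $\eta$~\cite{Cabrillo,DLCZ}. Shimizu \textit{et al.} brought this scaling to polarization qubits by combining each pair source with a weak coherent state, and measured $S=2.30$~\cite{Shimizu}.

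A second obstacle is that a single-photon herald is sensitive to the optical phase. The nodes of Ref.~\cite{Shimizu} shared one laser and the fiber phase was locked. Other single-photon links also use active locks~\cite{Caspar,Stolk,LiuIons}. Shi \textit{et al.} recently removed the lock by storing and fusing two heralded states, reaching $546$ heralds/s over $20$ km at a fidelity near $0.7$, but this took an array of 225 cold-atom memories at each node~\cite{Shi}. To the best of our knowledge, no swapping protocol has been shown to give $S>2$ at a rate linear in $\eta$ with independent lasers, no phase lock and no memory.

Here, we give such a protocol and prove its performance. Its ingredients have precedents. The encoding is that of Ref.~\cite{Shimizu}, which is related to Bell tests with weak local oscillators~\cite{TWC}. Seeding a pair source to obtain phase-related classical light was used for locking in Ref.~\cite{Caspar}. Reading a phase from reference light and correcting for it in software is established in twin-field key distribution~\cite{LiuTF,LiTF}, and CHSH tests have been run in drifting frames~\cite{Slater}. Our contributions are a lock-free swapping protocol built from these parts, its exact continuous-wave state, a guarantee on $S$ under phase noise, and two limits on what such schemes can do. The work is theoretical, so it improves the achievable scaling and does not set a measured record.

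\section{Protocol Details}

We keep the layout of Ref.~\cite{Craddock26}, with two spokes, $j=1,2$, and one hub. Each spoke has its own pump lasers and emits pairs of a $795$-nm signal and a $1324$-nm idler. We use only the $HH$ pairs, and write $a_j$ and $b_j$ for their signal and idler fields.

Each spoke also has its own $795$-nm laser, which serves two purposes. A weak part of it is the local oscillator. This replaces the $V$ component of the signal at a polarizing beamsplitter, and the combined beam enters a two-output polarization analyzer. The rest seeds the $V$ polarization of the four-wave mixing, in the source cell or in a second cell driven by the same pumps. The stimulated $1324$-nm light, which we call the pilot, travels to the hub in the same fiber as the idler.

The hub has the usual Bell state analyzer, a 50:50 splitter followed by two polarizing beamsplitters. Its $H$ detectors see $c_\pm=(b_1\pm b_2)/\sqrt2$, and one click on either is a herald. Its $V$ detectors see the interference of the two pilots.

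Let $\varphi_j(t)$ be the phase of the pair amplitude at the hub, which includes both pumps and the fiber, and let $\theta_j(t)$ be the phase of the seed laser. Stimulated emission gives the pilot the phase $\varphi_j-\theta_j$. The pilots therefore interfere with relative phase
\begin{equation}
\delta=(\varphi_1-\theta_1)-(\varphi_2-\theta_2).
\end{equation}
We will see that the swapped state depends on the lasers and fibers through this same combination.

Our model makes three assumptions.
(i) The sources are independent and, apart from the phases above, stationary. They emit in pairs, meaning that each state is invariant under $a_j\to e^{i\chi}a_j$, $b_j\to e^{-i\chi}b_j$. We do not truncate the photon number.
(ii) The oscillators and pilots are coherent states, and the phases are constant over the nanosecond duration of a biphoton. Fixed offsets from paths inside a spoke and from fiber birefringence are calibrated out.
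(iii) The detectors have arbitrary efficiency and no dead time. We include timing jitter at the spokes and neglect it at the hub.

All fields are normalized to detected flux. Spoke $j$ has signal flux $s_j$ and oscillator flux $\ell_j$, and contributes a flux $h_j\propto\eta_j$ of heralds. The total herald flux is $h=h_1+h_2+h_0$, where $h_0$ is uncorrelated background.

A swapped pair is a herald together with a click at each spoke inside a coincidence window. Let $f(\tau)$ be the probability that a photon at delay $\tau$ from the herald is tagged inside the window, and let $w=\int f\,d\tau$. Each source then enters through two window averages,
\begin{align}
g_j&=\frac1w\int f(\tau)\,\frac{\langle b_j^\dagger\, a_j^\dagger(\tau)a_j(\tau)\,b_j\rangle}{h_js_j}\,d\tau,\\
m_j&=\frac1w\int f(\tau)\,\frac{\langle a_j(\tau)\,b_j\rangle e^{-i\varphi_j}}{\sqrt{h_js_j}}\,d\tau .
\end{align}
Here $g_j>1$ is the ordinary cross-correlation. Neither quantity depends on loss. We define the overlap with the oscillators as
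\begin{equation}
M=\frac{|m_1m_2|}{\sqrt{(g_1-1)(g_2-1)}},
\end{equation}
and absorb the phase of $m_1m_2^*$ into the calibration. For Gaussian sources $M\le1$, and $M\to1$ for a narrow window without jitter.

\section{Entanglement Swapping at a Known Phase}

We first hold $\delta$ fixed. The fields entering analyzer $j$ are $A_{jH}=a_j$ and $A_{jV}=\sqrt{\ell_j}e^{i\theta_j}$, where the oscillator may be replaced by its amplitude in normally ordered averages. By photodetection theory~\cite{Glauber}, triple coincidences with analyzer outcomes $\ket{x}$ and $\ket{x'}$ occur at the rate $\bra{xx'}\Gamma^\pm\ket{xx'}$, where
\begin{multline}
\Gamma^\pm_{pq,p'q'}=\iint d\tau_1d\tau_2\,f(\tau_1)f(\tau_2)\\
\times\langle c_\pm^\dagger A_{1p'}^\dagger A_{2q'}^\dagger A_{2q}A_{1p}c_\pm\rangle
\label{eq:def}
\end{multline}
and $A_j$ is evaluated at $\tau_j$. Let $X,Y,Z$ be the Pauli operators in the $H,V$ basis. We apply $Z$ to qubit 2 for heralds in the minus port, which only relabels outcomes, and call the sum over both ports $\Gamma$. The swapping rate is $R=\Tr\Gamma$ and the swapped state is $\Gamma/R$.

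The total coincidence rate does not depend on the analyzer settings, so the sampling is fair in the sense of Ref.~\cite{Orsucci}, as in a four-fold experiment. If the two spoke fields were separable given the hub's record, Eq.~\eqref{eq:def} would be a sum of tensor products of positive matrices and $S$ could not exceed 2.

\textit{Result 1.} Put $u_j=(h_j/h)(g_j-1)$, $y_j=\ell_j/s_j$ and $G=1+u_1+u_2$. In the basis $HH,HV,VH,VV$,
\begin{equation}
\frac{\Gamma}{hs_1s_2w^2}=
\begin{pmatrix}
G&0&0&0\\
0&y_2(1+u_1)&\Lambda e^{i\delta}&0\\
0&\Lambda e^{-i\delta}&y_1(1+u_2)&0\\
0&0&0&y_1y_2
\end{pmatrix},
\label{eq:state}
\end{equation}
where $\Lambda=M\sqrt{y_1y_2u_1u_2}$.

\textit{Proof.} Insert $c_\pm$ into Eq.~\eqref{eq:def}. By (i), each term is a product of one average for each source, and an average vanishes unless it is invariant under the phase rotation. The only ones that survive are $\langle a^\dagger a\rangle$, $\langle b^\dagger b\rangle$, $\langle b^\dagger a^\dagger ab\rangle$, $\langle ab\rangle$ and $\langle ab\rangle^*$. Summing over ports and adding the background gives
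\begin{align*}
\Gamma_{HH,HH}&=w^2s_1s_2(h_1g_1+h_2g_2+h_0),\\
\Gamma_{HV,HV}&=w^2s_1\ell_2(h_1g_1+h_2+h_0),\\
\Gamma_{VH,VH}&=w^2\ell_1s_2(h_1+h_2g_2+h_0),\\
\Gamma_{VV,VV}&=w^2\ell_1\ell_2h.
\end{align*}
The integrand of $\Gamma^\pm_{HV,VH}$ is
\begin{equation*}
\pm\tfrac12\sqrt{\ell_1\ell_2}\,e^{-i(\theta_1-\theta_2)}\langle a_1b_1\rangle\langle a_2b_2\rangle^* .
\end{equation*}
After the sign correction the two ports add, giving $w^2\sqrt{\ell_1\ell_2h_1h_2s_1s_2}\,|m_1m_2|e^{i\delta}$. Apart from the conjugate of this entry, every other off-diagonal term contains a vanishing average. $\square$

Equation~\eqref{eq:state} extends the low-order pulsed analysis of Ref.~\cite{Shimizu} to all orders. Weak oscillators leave too many $HH$ events, and strong ones give too many $VV$ events. We balance the two by choosing
\begin{equation}
y_1=\sqrt{\frac{G(1+u_1)}{1+u_2}},\qquad y_2=\sqrt{\frac{G(1+u_2)}{1+u_1}}.
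\label{eq:balance}
\end{equation}
With $J=\sqrt{(1+u_1)(1+u_2)}=\sqrt{G+u_1u_2}$, the diagonal becomes $(G,\sqrt GJ,\sqrt GJ,G)$. Hence
\begin{equation}
R=2hs_1s_2w^2\sqrt G\,(\sqrt G+J).
\label{eq:rate}
\end{equation}
The marginals are unpolarized, and the nonzero correlations are $\langle ZZ\rangle=-v^2$ and
\begin{equation}
\begin{aligned}
\langle XX\rangle=\langle YY\rangle&=vM\cos\delta,\\
\langle XY\rangle=-\langle YX\rangle&=vM\sin\delta,
\end{aligned}
\qquad v=\frac{\sqrt{u_1u_2}}{\sqrt G+J}.
\label{eq:corr}
\end{equation}
Settings in the $XY$ plane give $S=2\sqrt2\,vM$. When background is negligible, a loss common to both links leaves $u_j$ and $v$ unchanged, while $R\propto h\propto\eta$.

For identical spokes and $h_0=0$, we have $G=g$ and $J=(g+1)/2$. Let $\varepsilon=sw(g-1)$ be the heralding efficiency inside the window, and $r=\varepsilon h/2$ the detected $HH$ pair rate of one source. Then
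\begin{equation}
v=\frac{\sqrt g-1}{\sqrt g+1},\qquad R=\frac{2r\varepsilon\sqrt g}{(\sqrt g-1)^2}.
\label{eq:sym}
\end{equation}
For $M=1$, this gives $S>2$ exactly when $g>17+12\sqrt2\approx34$. No other passive optics at the spokes can lower this threshold.

\textit{Result 2.} Suppose that the sources are Gaussian and obey (i), and that the herald is one click on a linear combination $c$ of their idler modes. Let each spoke register one click after mixing its signal with any coherent fields in any passive linear network. Let $g$ bound the cross-correlation between each source's part of $c$ and every superposition of the signal modes that reach its analyzer at a given time. Then the coincidence statistics obey
\begin{equation}
S\le\max\left\{2,\ 2\sqrt2\,\frac{\sqrt g-1}{\sqrt g+1}\right\}.
\label{eq:opt}
\end{equation}

\textit{Proof.} The maximal CHSH value is convex in the state, so we may fix the three click times. The two analyzer fields at a spoke are linear combinations of $1$ and at most two signal modes $a,a'$. Choose these modes orthonormal under $\langle x^\dagger x'\rangle$, with $\langle a'c\rangle=0$.

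Form the matrix of Eq.~\eqref{eq:def}, without the time integrals, on the operators $\{1,a,a'\}$ of each spoke. The measured matrix is its image under a product of two local linear maps. By Wick's theorem, $a'$ contracts only with $a'^\dagger$. The matrix therefore splits into blocks involving some $a'$, each of which is a tensor product, and one block on $\{1,a\}$ at both spokes. The product blocks contribute separable terms.

The last block is Eq.~\eqref{eq:state} with $y_j=M=1$ and $u_1+u_2\le g-1$. The local filter of Eq.~\eqref{eq:balance} makes it Bell diagonal, with correlations $(v,v,-v^2)$ and maximal CHSH value $2\sqrt2\,v$~\cite{Horodecki}. Verstraete and Wolf proved that if local filtering can make a two-qubit state violate the CHSH inequality, the violation is largest for the filters that make it Bell diagonal (Theorem 3 of Ref.~\cite{VW}). Finally, $v$ increases with $u_1u_2/G$, and $u_1u_2/G\le(g-1)^2/4g$. $\square$

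\section{Entanglement Swapping Over Unstabilized Fibers}

Next, we let the phase drift. We write $\delta(t)=\delta_0+\xi(t)$, where $\xi$ is any random process with stationary increments and $\delta_0$ is uniform and independent of $\xi$. A slow phase ramp at one spoke enforces the average over $\delta_0$ if the drift does not. Without the pilot, this average would leave Eq.~\eqref{eq:state} diagonal and hence separable.

Spoke 2 switches the phase of its pilot, but not of its oscillator, between $0$ and $\pi/2$ in a symmetric square wave of period $T$. This needs only the clock already used for time tagging. The two $V$ detectors then count at the rates
\begin{equation}
\frac NT\,[1\pm\kappa\cos\delta(t)]\quad\text{or}\quad\frac NT\,[1\pm\kappa\sin\delta(t)].
\end{equation}
Here $\kappa$ is the pilot visibility and $N$ is the mean number of photons detected in each half period.

For each herald, the hub takes the interval of length $T$ centered on it. It records the sign $\sigma_c$ of the count difference during the cosine half, and the sign $\sigma_s$ during the sine half. Ties are settled by a coin. Both spokes always measure $X$ or $Y$, and we evaluate
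\begin{equation}
S=\big\langle\sigma_c(XX+YY)+\sigma_s(XY-YX)\big\rangle .
\label{eq:S}
\end{equation}
For every value of the two bits, an odd number of the four terms is negative. Equation~\eqref{eq:S} is therefore a CHSH expression selected by the hub's record alone, and separable states still give $S\le2$. Equivalently, the bits specify a known $Z$ rotation of one qubit.

The phase noise enters through a single number,
\begin{equation}
\zeta=\frac1T\int_{-T/2}^{T/2}\mathbb E\,[1-\cos\Delta(t')]\,dt',
\end{equation}
where $\Delta(t')=\delta(t+t')-\delta(t)$.

\textit{Result 3.} Choose the oscillators as in Eq.~\eqref{eq:balance} and let $\kappa^2N\ge4$. Then the swapping rate is the full rate of Eq.~\eqref{eq:rate}, and
\begin{equation}
S\ge\frac8\pi\,vM\left(1-\frac{2}{\kappa^2N}-2\zeta\right).
\label{eq:main}
\end{equation}

\textit{Proof.} No herald is discarded, and $\Tr\Gamma$ does not depend on $\delta$. The rate is thus unchanged, and coincidences sample the phase without bias. Given the phase history, the pilot counts are independent of all other clicks. Equation~\eqref{eq:corr} then gives
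\begin{equation}
S=2vM\,\mathbb E[\sigma_c\cos\delta+\sigma_s\sin\delta],
\label{eq:Smean}
\end{equation}
with $\delta$ taken at the herald. This phase is uniform and independent of $\Delta$.

Fix $\Delta$, and let $z=|z|e^{i\alpha}$ be the average of $e^{i\Delta}$ over the cosine half of the interval. The two counts are independent Poisson variables with means $\nu_\pm=N(1\pm x)/2$, where $x=\kappa|z|\cos(\delta+\alpha)$. The mean $\mu(x)$ of $\sigma_c$ is odd in $x$.

For $x\ge0$, let $P$ be the joint law of the counts and $Q$ the law with the means exchanged. The sign is wrong with probability $\frac12\sum\min(P,Q)$. Using the Bhattacharyya bound,
\begin{equation*}
\sum\min(P,Q)\le\sum\sqrt{PQ}=e^{-(\sqrt{\nu_+}-\sqrt{\nu_-})^2}\le e^{-Nx^2/2},
\end{equation*}
where the last step uses $1-\sqrt{1-x^2}\ge x^2/2$. Hence $1-e^{-Nx^2/2}\le\mu(x)\le1$.

Averaging $\mu(x)\cos\delta$ over $\delta$ gives $(2/\pi)K\cos\alpha$, where
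\begin{equation*}
K=\int_0^{\pi/2}\mu(\kappa|z|\cos\vartheta)\cos\vartheta\,d\vartheta
\end{equation*}
lies between 0 and 1. Put $\lambda=2/(\kappa^2N)\le1/2$. Substituting $q=\sin\vartheta$ and using $1-q^2\ge1-q$, we obtain for $z\neq0$
\begin{equation*}
K\ge1-\int_0^1e^{-|z|^2(1-q^2)/\lambda}\,dq\ge1-\frac{\lambda}{|z|^2}.
\end{equation*}

Let $d=1-\Re z$. We claim that
\begin{equation}
K\cos\alpha\ge1-\lambda-2d .
\label{eq:claim}
\end{equation}
If $d\le1/2$, both $|z|$ and $\cos\alpha$ are at least $1-d$. The left side is then at least $1-d-\lambda/(1-d)$, which suffices because $\lambda\le1-d$. If $1/2<d\le1$, the left side is nonnegative and the right side is negative. If $d>1$, the left side is at least $-1$ and the right side is below $-1$.

The same argument applies to the sine half after shifting $\delta$ by $\pi/2$. The means of $d$ for the two halves add up to $2\zeta$. Inserting Eq.~\eqref{eq:claim} into Eq.~\eqref{eq:Smean} proves Eq.~\eqref{eq:main}. $\square$

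The pilot is classical light, so $N$ can be held fixed at any loss by raising the seed power. Equations~\eqref{eq:rate} and \eqref{eq:main} then give a constant CHSH violation at a rate linear in $\eta$, for as long as the heralds dominate the background.

The factor $8/\pi$ in place of $2\sqrt2$ is the price of keeping every herald with fixed settings. It raises the ideal threshold to $g>[(4+\pi)/(4-\pi)]^2\approx69$. The factor can be recovered. As $N\to\infty$ and $\zeta\to0$, the two count differences determine $\delta$. Keeping only the heralds for which $\delta$ lies within $\omega\le\pi/4$ of an odd multiple of $\pi/4$ retains a fraction $4\omega/\pi$ of the rate. By Eq.~\eqref{eq:Smean}, it gives $S\to2\sqrt2\,vM\sin\omega/\omega$. The limit of Result 2 can thus be approached at a linear rate with no lock.

The linear scaling cannot be improved at fixed bandwidth, because one lossy link carries at most $-\log_2(1-\eta)$ ebits per mode~\cite{PLOB}. It also cannot be reached without some bright light in the fibers.

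\textit{Result 4.} Divide time into blocks. Suppose that the spokes prepare independent states, and that each link adds an independent, uniformly random phase in every block. The hub makes any measurement on a block, and the spokes may filter locally. Let $n_j$ be the mean photon number that arrives from spoke $j$. If a block yields one pair with probability $P$, and otherwise none, then
\begin{equation}
P\,(S-2)\le(2\sqrt2-2)\,n_1n_2 .
\end{equation}

\textit{Proof.} The random phase removes all coherence between the vacuum and the other states of the arriving light. Spoke $j$ and its light are therefore in a state $(1-p_j)\rho_j\otimes\dyad{0}+p_j\rho_j'$, with $p_j\le n_j$. In each term that contains a vacuum, one spoke is in a product state with everything else. It remains so after the measurement and filtering, and such terms have $S\le2$. The remaining term has weight $p_1p_2$ and $S\le2\sqrt2$. $\square$

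At a fixed coherence time and bounded launch power, $n_1n_2\propto\eta^2$. Our protocol avoids this bound by increasing the pilot power while the pair sources stay dim.

Lastly, we estimate what the protocol would give on the links of Ref.~\cite{Craddock26}. The weaker spoke there had a pair rate of $180$ k/s over the city fiber and $1.3$ M/s locally, at a peak cross-correlation of about $80$. We attenuate the stronger link to match, count half of the pairs as $HH$, and take $80$ as the $HH$ peak.

The other inputs are assumptions. We use the $16\%$ heralding efficiency measured for an earlier version of the source~\cite{Craddock23}. We take the pair rate and $1/(g-1)$ to be proportional to pump power, and we neglect $h_0$. The biphoton is modeled as a one-sided exponential, with a window of one decay time. This captures a fraction $1-e^{-1}$ of the pairs, so that $\varepsilon=0.101$ and, on the city links,
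\begin{equation}
r\,(g-1)=9\times10^4\times79\,(1-e^{-1})^2\ \mathrm{s}^{-1}.
\end{equation}
For a Gaussian source this waveform has $M=4\tanh(1/4)=0.98$. We also consider $M=0.90$ to allow for jitter and mode mismatch.

For lasers whose Lorentzian linewidths sum to $D/\pi$, and pilots offset in angular frequency by $\Omega$, we have $\mathbb E\cos\Delta(t')=e^{-D|t'|}\cos\Omega t'$. It follows that
\begin{equation}
\zeta\le DT/4+\Omega^2T^2/24 .
\end{equation}
We assume $D/\pi=50$ kHz and $\Omega/2\pi=400$ kHz, with fiber noise negligible over $T=100$ ns. For $N=100$ and $\kappa=0.9$, the bracket in Eq.~\eqref{eq:main} is then at least $0.962$. Lowering the pump until $g=144$ gives $S\ge2.03$ for $M=0.98$. Lowering it until $g=484$ gives $S\ge2.01$ for $M=0.90$. Table~\ref{tab:rates} lists the corresponding rates from Eq.~\eqref{eq:sym}.

\begin{table}[t]
\caption{Swapped pairs per second with $S>2$, not corrected for detector efficiency. The first two entries for Ref.~\cite{Craddock26} are measured, and the third is extrapolated as $\eta^2$. The last two columns are model predictions for our protocol.}
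\label{tab:rates}
\begin{ruledtabular}
\begin{tabular}{lccc}
Links & Ref.~\cite{Craddock26} & $M=0.90$ & $M=0.98$\\
\hline
Local & $200$ & $430$ & $2900$\\
City, $17.6$ km & $0.65$ & $59$ & $400$\\
City, $+10$ dB per link & $0.0065$ & $5.9$ & $40$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The table compares a model with an experiment, and part of the gap is due to idealization. A similarly idealized two-photon estimate, half the product of the two reported pair rates times a $1$-ns window, is about $20$ pairs/s on the city links. Stronger pumping would raise it further. The advantage at this particular loss is therefore model dependent. The change of scaling does not depend on these inputs, and it multiplies the ratio of the two rates by ten for each additional $10$ dB per link.

\section{Discussion and Conclusion}

We have shown that polarization entanglement can be swapped between independent continuous-wave sources with $S>2$ at a rate linear in the link transmittance. The protocol keeps the unshared lasers and room-temperature spokes of Ref.~\cite{Craddock26}, and gains the loss scaling that previously came with a phase lock~\cite{Shimizu} or with memory arrays~\cite{Shi}. It suits a hub with many spokes, since any two can be connected without first acquiring a lock.

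The protocol does add hardware demands, which we have not tested. Each spoke needs a third laser and stable internal paths, and the fibers still need polarization compensation. The lasers must be quieter than in two-photon swapping, although this can be traded against pilot flux by shortening $T$. In our example the hub counts $2\times10^9$ pilot photons per second, about $0.3$ nW, which is beyond a single-pixel nanowire detector. Keeping their leakage below $1\%$ of the heralds on the city links takes about $57$ dB of isolation. This would call for a spectral offset or time gating in addition to polarization, at some cost in rate.

Finally, as in Ref.~\cite{Craddock26}, the violation concerns post-selected coincidences and does not close the detection loophole. Result 2 covers one click per spoke and makes no use of the absence of clicks. Efficient spoke detectors could veto the $VV$ events that set its threshold, and may allow brighter sources and higher rates.

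\end{document}
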